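\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\reals}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{From SPDEs on narrow domains to SPDEs on graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerrai and Freidlin proved that a stochastic reaction-diffusion equation in a narrow planar channel converges to an SPDE on a graph when the channel collapses. We give a short proof of their theorem. A Green formula on the graph gives convergence of the semigroups in operator norm, and an integration by parts in time turns this into a pathwise bound on the difference of the solutions.
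\end{abstract}

\section{Introduction}

Let $G\subset\reals^2$ be a smooth bounded domain, $b$ a Lipschitz function, and $w^Q$ a Wiener process in $L^2(G)$ with trace class covariance. This paper concerns the limit, as $\e\downarrow0$, of the solution of
\begin{equation}
\label{spde}
\left\{
\begin{array}{l}
\displaystyle \frac{\partial u_\e}{\partial t}=\frac12\frac{\partial^2u_\e}{\partial x^2}+\frac1{2\e^2}\frac{\partial^2u_\e}{\partial y^2}+b(u_\e)+\frac{\partial w^Q}{\partial t}\quad\text{in }G,\\[3mm]
\displaystyle \frac{\partial u_\e}{\partial\nu_\e}=0\quad\text{on }\partial G,\qquad u_\e(0)=u_0,
\end{array}\right.
\end{equation}
where $\nu_\e$ is the conormal. The map $(x,y)\mapsto(x,\e y)$ turns \eqref{spde} into a reaction-diffusion equation with the Neumann Laplacian in a channel of width of order $\e$.

For small $\e$, fast vertical diffusion makes $u_\e$ almost constant on each connected component of each vertical section. Collapsing these components to points gives a graph $\Gamma$ and a projection $\Pi:\bar G\to\Gamma$. In \cite[Theorem 7.2]{CF}, Cerrai and Freidlin showed that, for $p\geq1$ and $0<\tau<T$,
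\begin{equation}
\label{goal}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)\circ\Pi|^p_{L^2(G)}=0,
\end{equation}
where $\bar u$ solves the SPDE on $\Gamma$
\begin{equation}
\label{spde-graph}
d\bar u(t)=[\bar L\bar u(t)+b(\bar u(t))]\,dt+dw^Q(t)^\wedge,\qquad \bar u(0)=u_0^\wedge.
\end{equation}
Here $\wedge$ denotes the average over the components, and $\bar L$ is the diffusion operator with gluing conditions of Freidlin and Wentzell \cite{FW}.

The proof in \cite{CF} starts from the weak convergence of the projected reflected diffusions, established in \cite{FW}. Local time estimates, a Khasminskii discretization and exit time estimates near the vertices then give strong convergence of the semigroups. The noise is treated by the factorization method and a second discretization. Cerrai and Hsu \cite{CH} extended \eqref{goal} to rougher noise, which we do not consider; they take the semigroup convergence from \cite{CF}.

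Deterministic equations on thin domains also have a variational theory, going back to Hale and Raugel \cite{HR}. The work closest to ours is that of Prizzi and Rybakowski \cite{PR} (see also \cite{EP}). They proved convergence of the spectra and of the semigroups to those of an operator defined on
\[V=\{v\in H^1(G):\partial_yv=0\},\]
and they described this operator by continuity and balance conditions for a class of planar domains. The existence of an abstract limit is also a case of monotone convergence of forms \cite{Simon}. Bobrowski and Kunze \cite{BK} showed how such degenerate limits of semigroups pass to deterministic semilinear equations. To reach \eqref{goal} from these results, one would still have to match the limit with the Markov semigroup generated by $\bar L$, and to control the stochastic convolution uniformly in time.

We give a direct proof, which uses none of these convergence theorems. It has three steps. In Section \ref{sec-green} we prove a Green formula between $D(\bar L)$ and $V$. The only geometric input is that the part of $G$ lying over a small neighborhood of a vertex is connected. We do not have to classify the vertices, study how the sections degenerate, or determine the domain of the limit operator in $L^2$. In Section \ref{sec-semigroup}, this formula and Rellich's theorem give convergence of the semigroups in operator norm. In Section \ref{sec-spde}, norm convergence lets us bound the errors due to the initial condition, the drift and the noise by one deterministic number $\rho_\e\to0$, with no discretization, factorization or truncation of the noise. The result is the pathwise inequality
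\[|u_\e(t)-\bar u(t)\circ\Pi|_{L^2(G)}\leq \rho_\e\,t^{-1/3}M,\qquad 0<t\leq T,\]
where $M$ does not depend on $\e$ and has finite moments of all orders. This implies \eqref{goal}.

The space $V$ and the use of energy bounds and compactness come from \cite{PR}. Integration by parts in a stochastic convolution is a known device as well; see \cite{GLT} and \cite{PV}. Our contribution is the short identification of the limit, and the combination of these tools into a proof of \eqref{goal}. Section \ref{sec-point}, which is not needed for \eqref{goal}, recovers the pointwise convergence of the semigroups proved in \cite{CF}.

\section{Notations and setting}

We recall the objects that appear in the statement of the theorem. Throughout, $0<\e\leq1$, $T>0$ is fixed, and $\|\cdot\|$ is the operator norm.

\subsection{The domain $G$ and the graph $\Gamma$}

As in \cite{CF}, $G$ is a bounded domain with $C^3$ boundary. The boundary points with vertical tangent lie on finitely many vertical lines, and each vertical section is a finite union of intervals, which have positive length away from those lines. These are conditions I--III of \cite{CF}. We shall not use the sign condition IV imposed there.

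The graph $\Gamma$ is the quotient of $\bar G$ in which each connected component of each vertical section becomes a point, and $\Pi:\bar G\to\Gamma$ is the quotient map. The vertices are the components that contain a boundary point with vertical tangent. They are joined by finitely many edges $I_k=\{(x,k):a_k\leq x\leq b_k\}$. We write $I_k\sim O$ if the vertex $O$ is an endpoint of $I_k$. A vertex is {\em exterior} if it belongs to just one edge, and {\em interior} otherwise.

The part $\Sigma_k$ of $G$ lying over the interior of $I_k$ is the open region between the graphs of two $C^1$ functions on $(a_k,b_k)$. Its section at $x$ is an interval $C_k(x)$ of length $l_k(x)>0$. The sets $\Sigma_k$ are disjoint and cover $G$ outside finitely many vertical lines.

Let $H=L^2(G)$, and let $\bar H$ be the $L^2$ space on $\Gamma$ for the measure equal to $l_k(x)\,dx$ on $I_k$. The space $C(\Gamma)$ is continuously and densely embedded in $\bar H$. For $u\in H$, $f\in\bar H$ and a bounded operator $A$ on $\bar H$, set
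\[u^\wedge(x,k)=\frac1{l_k(x)}\int_{C_k(x)}u(x,y)\,dy,\qquad f^\vee=f\circ\Pi,\qquad A^\vee u=(Au^\wedge)^\vee.\]
By Fubini's theorem, $f\mapsto f^\vee$ is an isometry of $\bar H$ into $H$, with adjoint $u\mapsto u^\wedge$. Hence $(f^\vee)^\wedge=f$ and $|u^\wedge|_{\bar H}\leq|u|_H$. If we identify $\bar H$ with its image in $H$, then $A^\vee=A\oplus0$.

\subsection{The operators $L_\e$ and $\bar L$}

The differential operator in \eqref{spde}, with its conormal boundary condition, is the nonpositive self-adjoint operator $L_\e$ in $H$ associated with the form
\[\En_\e(u,v)=\frac12\int_G\left(\partial_xu\,\partial_xv+\e^{-2}\partial_yu\,\partial_yv\right)dx\,dy,\qquad u,v\in H^1(G).\]
We write $S_\e(t)=e^{tL_\e}$. Note that $\En_\e(u,v)=\En_1(u,v)$ whenever $v\in V$.

The operator on the graph is given inside the edge $I_k$ by
\[\bar Lf=\frac1{2l_k}\,(l_kf')'.\]
A function $f\in C(\Gamma)$ belongs to $D(\bar L)$ if it is $C^2$ inside the edges, $\bar Lf$ extends continuously to $\Gamma$, $l_kf'$ has finite limits at the ends of each edge, and at each vertex $O$
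\begin{equation}
\label{gluing}
\sum_{k:\,I_k\sim O}\pm\lim_{(x,k)\to O}l_k(x)f'(x,k)=0.
\end{equation}
The sign is $+$ for edges to the right of $O$ and $-$ for edges to the left.

The semigroup in \eqref{spde-graph} is defined through \cite[Theorem 1.1]{FW}: the operator $\bar L$ generates a strongly continuous contraction semigroup $\bar S(t)$ on $C(\Gamma)$, the transition semigroup of a continuous Markov process $\bar Z(t)$. In particular, $D(\bar L)$ is dense in $C(\Gamma)$ and
\begin{equation}
\label{range}
(I-\bar L)D(\bar L)=C(\Gamma).
\end{equation}
This existence statement, which does not involve $\e$, is all we take from \cite{FW}.

\section{A Green formula on the graph $\Gamma$}
\label{sec-green}

We first show that the elements of $V$ are functions on the graph.

\begin{Lemma}
\label{lem-cont}
Let $v\in V$ and $g=v^\wedge$. Then $g$ has a version that is locally absolutely continuous inside the edges and continuous at the interior vertices. Moreover, $v=g^\vee$ and $\partial_xv=(g')^\vee$.
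\end{Lemma}

\begin{proof}
On any open rectangle in $G$ with sides parallel to the axes, $v$ is an $H^1$ function of $x$ alone. So $v$ has a version that is continuous in $G$ and constant on each vertical segment contained in $G$. This proves everything except the continuity at the vertices.

Let $O$ be an interior vertex and $U$ a small connected open neighborhood of $O$ in $\Gamma$. Since $\Pi$ is a quotient map with connected fibers, $\Pi^{-1}(U)$ is connected and relatively open in $\bar G$. It is thus a connected surface with boundary, and so its interior $W=G\cap\Pi^{-1}(U)$ is connected. Now $W$ is the disjoint union of $J=G\cap\Pi^{-1}(O)$ and of the nonempty open sets $W_k=W\cap\Sigma_k$, for $I_k\sim O$. There are at least two of these sets, so $J\neq\emptyset$. Define $\theta:W\to[-\infty,+\infty]$ by
\[\theta=v\ \text{ on }J,\qquad \theta=\limsup_{(x,k)\to O}g(x,k)\ \text{ on }W_k,\]
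where the upper limit is taken along $I_k$.

Consider an open square in $W$ centered at a point $z\in J$. Its vertical axis lies in $J$, and each of its two open halves, being connected and disjoint from $J$, lies in a single $W_k$. On the square, $v$ is a continuous function of $x$, so $\theta=v(z)$ there. Hence $\theta$ is locally constant on $W$, and therefore constant. The same holds with $\liminf$ in place of $\limsup$, and the two constants agree, since both equal $v$ on $J$. Thus $g$ has the same finite limit along all the edges at $O$.
\end{proof}

\begin{Lemma}
\label{lem-green}
If $f\in D(\bar L)$, then $f^\vee\in V$ and
\begin{equation}
\label{green}
\En_1(f^\vee,v)=-\langle\bar Lf,v^\wedge\rangle_{\bar H},\qquad v\in V.
\end{equation}
\end{Lemma}

\begin{proof}
If $g$ is locally absolutely continuous inside $I_k$ and $a_k<\alpha<\beta<b_k$, then
\begin{equation}
\label{parts}
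\frac12\int_\alpha^\beta f'g'\,l_k\,dx=\frac12\Big[l_kf'g\Big]_\alpha^\beta-\int_\alpha^\beta(\bar Lf)\,g\,l_k\,dx.
\end{equation}
For $g=f$ the right-hand side is bounded in $\alpha$ and $\beta$, so $f'\in\bar H$. Thus $f^\vee$ is continuous on $\bar G$, and outside finitely many vertical lines it is $C^1$, with square integrable gradient $((f')^\vee,0)$. It follows that $f^\vee\in V$.

It suffices to prove \eqref{green} for bounded $v$, because the truncations $\max(-n,\min(v,n))$ belong to $V$ and converge to $v$ in $H^1(G)$. Take $g=v^\wedge$ in \eqref{parts}, let $\alpha\downarrow a_k$ and $\beta\uparrow b_k$, and sum over $k$. At an exterior vertex the boundary term vanishes, since $g$ is bounded and $l_kf'\to0$ by \eqref{gluing}. At an interior vertex the boundary terms cancel, by \eqref{gluing} and Lemma \ref{lem-cont}. What remains is \eqref{green}.
\end{proof}

Taking $v=g^\vee$ in \eqref{green}, with $g\in D(\bar L)$, we see that $\bar L$ is symmetric and nonpositive in $\bar H$. It is densely defined, and $I-\bar L$ has dense range by \eqref{range}. Its closure $\Lambda$ in $\bar H$ is therefore self-adjoint and nonpositive. For $f\in D(\bar L)$, the function $h(t)=\bar S(t)f$ solves $h'=\Lambda h$, $h(0)=f$, so it equals $e^{t\Lambda}f$. By density, $e^{t\Lambda}$ is the continuous extension of $\bar S(t)$ to $\bar H$. As in \cite{CF}, we denote this extension by $\bar S(t)$ too.

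\section{The limiting behavior of the semigroup $S_\e(t)$}
\label{sec-semigroup}

We begin with the resolvents. Set
\[R_\e=(I-L_\e)^{-1},\qquad \bar R=(I-\Lambda)^{-1},\qquad R_0=\bar R^{\,\vee}.\]
These operators are self-adjoint, with spectrum in $[0,1]$.

\begin{Lemma}
\label{lem-res}
We have $\|R_\e-R_0\|\to0$ as $\e\to0$.
\end{Lemma}

\begin{proof}
Let $|\varphi|_H\leq1$ and $v_\e=R_\e\varphi$, so that
\begin{equation}
\label{weak}
\langle v_\e,\psi\rangle_H+\En_\e(v_\e,\psi)=\langle\varphi,\psi\rangle_H,\qquad\psi\in H^1(G).
\end{equation}
The choice $\psi=v_\e$ gives
\begin{equation}
\label{energy}
|v_\e|_H^2+\En_\e(v_\e,v_\e)\leq1.
\end{equation}
Hence $|\partial_yv_\e|_H^2\leq2\e^2$, and $v_\e$ lies in the set
\[\mathcal C=\{v\in H^1(G):|v|_H^2+\En_1(v,v)\leq1\},\]
which is compact in $H$ by Rellich's theorem. Every sequence $\e\to0$ thus has a subsequence along which $v_\e$ converges, strongly in $H$ and weakly in $H^1(G)$, to some $v\in V\cap\mathcal C$. Take $\psi=f^\vee$ in \eqref{weak}, with $f\in D(\bar L)$. Since $\En_\e(v_\e,f^\vee)=\En_1(v_\e,f^\vee)$, we may pass to the limit, and \eqref{green} gives
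\[\langle v^\wedge,(I-\bar L)f\rangle_{\bar H}=\langle\varphi^\wedge,f\rangle_{\bar H}=\langle\bar R\varphi^\wedge,(I-\bar L)f\rangle_{\bar H}.\]
By \eqref{range}, $v^\wedge=\bar R\varphi^\wedge$, and by Lemma \ref{lem-cont}, $v=R_0\varphi$.

So $R_\e\to R_0$ strongly, and $R_0$ also maps the unit ball into $\mathcal C$. Strong convergence of contractions is uniform on compact sets. By self-adjointness,
\[\|R_\e-R_0\|^2=\|(R_\e-R_0)^2\|\leq2\sup_{v\in\mathcal C}|(R_\e-R_0)v|_H\longrightarrow0.\qedhere\]
\end{proof}

Next, set
\[S_0(t)=\bar S(t)^\vee,\qquad K_\e(t)=S_\e(t)-S_0(t).\]
By the spectral theorem, $K_\e$ is $C^1$ in operator norm on $(0,\infty)$, with $\|K_\e(t)\|\leq2$ and $\|K_\e'(t)\|\leq2/t$.

\begin{Corollary}
\label{cor-semigroup}
The number
\[\rho_\e:=T^{1/3}\|K_\e(T)\|+\int_0^Ts^{1/3}\|K_\e'(s)\|\,ds\]
tends to $0$ as $\e\to0$, and
\begin{equation}
\label{K}
\|K_\e(t)\|\leq\rho_\e\,t^{-1/3},\qquad0<t\leq T.
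\end{equation}
\end{Corollary}

\begin{proof}
By Lemma \ref{lem-res}, $\|\Phi(R_\e)-\Phi(R_0)\|\to0$ for every polynomial $\Phi$, and hence, by uniform approximation, for every $\Phi\in C([0,1])$. For $t>0$, let $\Phi_t(r)=e^{t(1-1/r)}$, with $\Phi_t(0)=0$. Both $\Phi_t$ and $\partial_t\Phi_t$ are continuous on $[0,1]$ and vanish at $0$, and
\[S_\e(t)=\Phi_t(R_\e),\qquad S_\e'(t)=(\partial_t\Phi_t)(R_\e).\]
These identities also hold for $\e=0$, because $R_0=\bar R\oplus0$. So $K_\e(t)$ and $K'_\e(t)$ tend to $0$ in norm for each $t>0$, and $\rho_\e\to0$ by dominated convergence. Finally, \eqref{K} follows from $K_\e(t)=K_\e(T)-\int_t^TK_\e'(s)\,ds$.
\end{proof}

\section{From the semigroups to the SPDEs}
\label{sec-spde}

Let $b:\reals\to\reals$ have Lipschitz constant $\kappa$. Then $B(u)=b\circ u$ is $\kappa$-Lipschitz on $H$ and on $\bar H$. Let $Q$ be a Hilbert--Schmidt operator on $H$, and let
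\[w(t)=w^Q(t)=\sum_{j=1}^\infty Qe_j\,\beta_j(t),\]
where $\{e_j\}$ is an orthonormal basis of $H$ and the $\beta_j$ are independent Brownian motions. We have $\E|w(t)-w(s)|_H^q=c_q|t-s|^{q/2}$ for every $q\geq1$. By Kolmogorov's criterion, the random variable
\[[w]:=\sup_{0\leq s<t\leq T}\frac{|w(t)-w(s)|_H}{(t-s)^{1/3}}\]
has finite moments of all orders.

The mild solutions of \eqref{spde} and \eqref{spde-graph} are the adapted continuous processes, in $H$ and $\bar H$ respectively, such that
\begin{align}
u_\e(t)&=S_\e(t)u_0+\int_0^tS_\e(t-s)B(u_\e(s))\,ds+\int_0^tS_\e(t-s)\,dw(s),\label{mild}\\
\bar u(t)&=\bar S(t)u_0^\wedge+\int_0^t\bar S(t-s)B(\bar u(s))\,ds+\int_0^t\bar S(t-s)\,dw(s)^\wedge.\label{mild-graph}
\end{align}
Both equations have a strongly continuous contraction semigroup, a Lipschitz drift and a trace class noise. By the standard theory \cite[Chapter 7]{DPZ}, each has a unique solution, whose supremum norm on $[0,T]$ has finite moments of all orders.

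We can now state the main result, which contains \cite[Theorem 7.2]{CF}.

\begin{Theorem}
\label{main}
Let $G$, $b$ and $Q$ be as above, and let $u_0\in H$. There is a random variable $M$, not depending on $\e$ and with finite moments of all orders, such that for each $\e$, almost surely,
\begin{equation}
\label{pathwise}
|u_\e(t)-\bar u(t)^\vee|_H\leq\rho_\e\,t^{-1/3}M,\qquad0<t\leq T.
\end{equation}
In particular, for all $p\geq1$ and $0<\tau<T$,
\begin{equation}
\label{limit}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)^\vee|_H^p=\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)^\wedge-\bar u(t)|_{\bar H}^p=0.
\end{equation}
\end{Theorem}

We first compare the two stochastic convolutions, taken in their continuous versions.

\begin{Lemma}
\label{lem-noise}
For each $\e$, almost surely,
\[\sup_{t\in[0,T]}\Big|\int_0^tK_\e(t-s)\,dw(s)\Big|_H\leq2\rho_\e\,[w].\]
\end{Lemma}

\begin{proof}
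Fix $0<r<t\leq T$. The map $s\mapsto K_\e(t-s)$ is deterministic and $C^1$ on $[0,r]$. Integrating by parts, and then using $\int_0^rK'_\e(t-s)\,ds=K_\e(t)-K_\e(t-r)$, we get
\begin{align*}
\int_0^r&K_\e(t-s)\,dw(s)=K_\e(t-r)w(r)+\int_0^rK_\e'(t-s)w(s)\,ds\\
&=K_\e(t)w(t)+K_\e(t-r)(w(r)-w(t))+\int_0^rK_\e'(t-s)(w(s)-w(t))\,ds.
\end{align*}
In the last line, the first term has norm at most $\rho_\e[w]$ by \eqref{K}, and so does the third, by the definition of $\rho_\e$. As $r\uparrow t$, the second term tends to $0$, and the left-hand side converges in mean square to the integral over $[0,t]$. The bound therefore holds almost surely for all rational $t$, and by continuity for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\vee$ to \eqref{mild-graph} and subtract the result from \eqref{mild}. Since $B(\bar u^\vee)=B(\bar u)^\vee$, we have $(\bar S(t)B(\bar u))^\vee=S_0(t)B(\bar u^\vee)$, and so
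\begin{align*}
u_\e(t)-\bar u(t)^\vee={}&K_\e(t)u_0+\int_0^tK_\e(t-s)B(\bar u(s)^\vee)\,ds+\int_0^tK_\e(t-s)\,dw(s)\\
&+\int_0^tS_\e(t-s)\big[B(u_\e(s))-B(\bar u(s)^\vee)\big]\,ds.
\end{align*}
Let $d_\e(t)$ be the norm of the left-hand side. By \eqref{K} and Lemma \ref{lem-noise},
\[d_\e(t)\leq\rho_\e\,t^{-1/3}M_0+\kappa\int_0^td_\e(s)\,ds,\qquad0<t\leq T,\]
where the random variable
\[M_0=|u_0|_H+\frac32\,T\sup_{s\in[0,T]}|B(\bar u(s))|_{\bar H}+2T^{1/3}[w]\]
has finite moments of all orders. Gronwall's lemma gives
\[d_\e(t)\leq\rho_\e M_0\Big(t^{-1/3}+\kappa e^{\kappa T}\int_0^ts^{-1/3}\,ds\Big),\]
and \eqref{pathwise} follows with $M=(1+\frac32\kappa Te^{\kappa T})M_0$.

The first expectation in \eqref{limit} is then at most $\rho_\e^p\,\tau^{-p/3}\,\E M^p$, which tends to $0$ by Corollary \ref{cor-semigroup}. The second does not exceed the first, because $u_\e^\wedge-\bar u=(u_\e-\bar u^\vee)^\wedge$.
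\end{proof}

\section{From convergence in $L^2(G)$ to pointwise convergence}
\label{sec-point}

The proof of the main theorem is complete. In \cite{CF}, the convergence of the semigroups in $H$ is deduced from their convergence at each point of $G$, proved in \cite[Theorem 5.2]{CF}. We show here that this pointwise statement can in turn be recovered from Section \ref{sec-semigroup}. Below, $S_\e(t)\varphi$ is taken in its continuous version, and $\bar\E_{\Pi(z)}$ is the expectation for the process $\bar Z$ started at $\Pi(z)$.

\begin{Theorem}
For all $\varphi\in C(\bar G)$, $z\in G$ and $0<\tau<T$,
\[\lim_{\e\to0}\sup_{t\in[\tau,T]}\big|S_\e(t)\varphi(z)-\bar\E_{\Pi(z)}\varphi^\wedge(\bar Z(t))\big|=0.\]
\end{Theorem}

\begin{proof}
Write $z=(x_0,y_0)$, and choose a square $P=(-a,a)^2$ with $z+P\subset G$. Let $m(v)$ be the mean of the trace of $v$ on the vertical axis of $z+P$. This is a bounded linear functional on $H^1(G)$. The constants $c$ below do not depend on $\e$ or on $t\in[\tau,T]$.

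Let $v_\e=S_\e(t)\varphi$, for $0\leq\e\leq1$. Since $\Phi_t(r)/r$ is bounded uniformly for $t\geq\tau$, we have $v_\e=R_\e\psi_\e$ with $|\psi_\e|_H\leq c|\varphi|_H$. Each $R_\e$, including $R_0$, maps the unit ball into $\mathcal C$, so
\begin{equation}
\label{H1}
|S_\e(t)\varphi|_{H^1(G)}\leq c\,|\varphi|_H,\qquad0\leq\e\leq1.
\end{equation}
This bound holds for every $\varphi\in H$. By \eqref{K} and \eqref{H1}, $K_{\e_n}(t_n)\varphi\to0$ weakly in $H^1(G)$ whenever $\e_n\to0$ and $t_n\in[\tau,T]$. Hence $m(v_\e)-m(v_0)\to0$, uniformly in $t\in[\tau,T]$.

For $\e>0$, \eqref{energy} and the identity $L_\e v_\e=v_\e-\psi_\e$ show that $\En_\e(v_\e,v_\e)+|L_\e v_\e|_H\leq c$. The function $h(\xi,\eta)=v_\e(x_0+\e\xi,y_0+\eta)-m(v_\e)$ therefore satisfies
\[|\nabla h|^2_{L^2(P)}\leq2\e\,\En_\e(v_\e,v_\e)\leq c\,\e,\qquad|\Delta h|^2_{L^2(P)}\leq4\e^3|L_\e v_\e|_H^2\leq c\,\e^3.\]
It has mean zero on $\{\xi=0\}$, so $|h|^2_{L^2(P)}\leq c\,\e$ by Poincar\'e's inequality. The interior $H^2$ estimate for the Laplacian and the Sobolev embedding give
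\[|v_\e(z)-m(v_\e)|=|h(0,0)|\leq c\sqrt\e.\]

It remains to identify $m(v_0)$. By \eqref{H1}, $f\mapsto m((\bar S(t)f)^\vee)$ is a bounded linear functional on $\bar H$, so it is given by integration against a density. For $f\in C(\Gamma)$ it equals $\bar S(t)f(\Pi(z))=\bar\E_{\Pi(z)}f(\bar Z(t))$. The density is thus that of the law of $\bar Z(t)$, and the equality extends to all bounded Borel functions $f$. Taking $f=\varphi^\wedge$, we get $m(v_0)=\bar\E_{\Pi(z)}\varphi^\wedge(\bar Z(t))$.
\end{proof}

\end{document}
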